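# Stochastic Knapsack at Its Exact Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stochastic knapsack problem, items have fixed profits and independent random sizes. The goal is to find the most profitable set that exceeds the capacity with probability at most $\alpha$. For arbitrary size distributions, earlier approximation schemes either enlarge the knapsack or let the overflow probability grow to $4\sqrt{\alpha}+\epsilon$.

We give a deterministic polynomial-time approximation scheme that keeps the capacity unchanged and has overflow probability at most $\alpha+\epsilon$. It works for arbitrary distributions and any fixed number of resources. We also show that the additive $\epsilon$ cannot be removed unless P = NP, and that the exponent of the running time must depend on $\epsilon$ unless FPT = W[1]. The main tool is a small cover, up to translation, of all subset sums of a family of independent random vectors. The same cover gives approximation schemes for reaching a destination by an exact deadline, and for knapsack policies with a fixed number of adaptive rounds.

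## 1 Introduction

Picture a ferry operator with more bookings than one crossing can carry. Each truck pays a known fare, but its weight is unknown until it arrives. The operator will accept a one percent risk of exceeding the load limit. An algorithm that needs a slightly higher limit is of no use, because the limit is set by law. An algorithm that raises the risk to forty percent is no better. *Can one efficiently collect nearly the best possible fare, at the true limit and nearly the stated risk?* We show that one can, whatever the weight distributions are.

An instance of *stochastic knapsack* with $m$ resources has $n$ items, a capacity $B\in\mathbb{R}^m_{\ge0}$ and an overflow bound $\alpha\in[0,1]$. Item $i$ has a profit $v_i\ge0$ and a random size $X_i\in\mathbb{R}^m_{\ge0}$. Different items are independent, but the coordinates of one item may be correlated. Write $v(S)=\sum_{i\in S}v_i$ and $X_S=\sum_{i\in S}X_i$, and compare vectors coordinatewise. The optimum is
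$$\mathrm{OPT}=\max\{v(S):\ \Pr[X_S\not\le B]\le\alpha\}.$$
Each distribution is given as a list of rational values and probabilities, and $N$ denotes the input length in bits. The classical case is $m=1$.

The problem goes back to Kleinberg, Rabani and Tardos [KRT00]. The usual way to approximate it is to round sizes to a grid, which costs a factor $1+\epsilon$ in capacity. That loss is serious when sizes have atoms, since an arbitrarily small change in $B$ can move the overflow probability from 0 to 1. The question we settle is whether, for arbitrary distributions, the capacity can be kept exact while $\alpha$ grows by only $\epsilon$.

### 1.1 Our results.

**Theorem 1 (Main Theorem).** *Fix $m\ge1$. There is a deterministic algorithm that, given an instance and $\epsilon>0$, runs in time $N^{\mathrm{poly}(1/\epsilon)}$ and outputs a set $S$ with*
$$v(S)\ge(1-\epsilon)\,\mathrm{OPT}\qquad\text{and}\qquad\Pr[X_S\not\le B]\le\alpha+\epsilon .$$

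For fixed $\alpha>0$, running the algorithm with accuracy $\epsilon\alpha$ gives overflow probability at most $(1+\epsilon)\alpha$.

The method applies to two other problems with a hard threshold. One is routing under a deadline. The other is the knapsack model of Dean, Goemans and Vondrák [DGV08]. There, items are inserted one by one, the first overflow ends the process, and the items inserted before it earn their profits. An *$r$-round policy* submits up to $r$ ordered lists of unused items, choosing each list after seeing the sizes in the earlier ones. A one-round policy is a non-adaptive ordering.

**Theorem 2 (Deadlines and policies).** *Let $m=1$. Each of the following can be found deterministically in time $N^{\mathrm{poly}(1/\epsilon)}$.*

1. *Given a graph with independent nonnegative edge lengths, two terminals and a deadline $B$: a path between the terminals whose probability of having length at most $B$ is within $\epsilon$ of the best possible.*
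2. *For any fixed $r$: an $r$-round policy for capacity $B$ whose expected profit is at least $1-\epsilon$ times that of the best $r$-round policy.*

Theorem 1 must lose something in profit, because deterministic knapsack is a special case. Its other two concessions are necessary as well.

**Theorem 3 (Lower bounds).** *Let $m=1$.*

1. *Unless P = NP, for no $\kappa>0$ is there a polynomial-time algorithm that achieves profit $\mathrm{OPT}/n^{1-\kappa}$ with overflow probability at most $2^n\alpha$.*
2. *Fix any rational $\alpha\in(0,1)$. Unless P = NP, there is no polynomial-time approximation scheme with overflow probability at most $\alpha$, even if each size takes at most four values.*
3. *Unless FPT = W[1], the guarantee of Theorem 1 cannot be achieved in time $f(\epsilon)\,\mathrm{poly}(N)$ for any computable $f$, even with unit profits and two-valued sizes.*

### 1.2 Related work.

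Kleinberg, Rabani and Tardos [KRT00] gave approximation algorithms for on-off sizes. Goel and Indyk [GI99] studied Poisson, exponential and Bernoulli sizes, and Goyal and Ravi [GR10] studied Gaussian sizes. For arbitrary distributions, the schemes of [BGK11, LD11, LY13] relax both the capacity and $\alpha$. De [De18] removed the extra capacity for Bernoulli sizes, for sizes with a common support of constant size, and for hypercontractive sizes.

The closest work, and the strongest result we know of, is by De, Khanna and White [DKW25]. For $m=1$ they keep the capacity exact by means of an anti-concentration argument. They obtain overflow probability $4\sqrt\alpha+\epsilon$ for arbitrary distributions, and $\alpha+\epsilon$ for scaled Bernoulli sizes. Theorem 1 gives the second guarantee for all distributions.

Nikolova et al. [NKBM06] studied on-time arrival with Gaussian edge lengths. The schemes of [LD11, LY13] allow general lengths but extend the deadline by a factor $1+\epsilon$. In the model of [DGV08], approximation schemes are known with extra capacity [BGK11, LY13]. Without it, the best ratio we know against fully adaptive policies is $2+\epsilon$ [Bha11, Ma18]. Theorem 2 compares against $r$-round policies only, and does not improve that ratio.

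### 1.3 Our approach.

We start from the idea that Daskalakis, Diakonikolas and Servedio [DDS15] used to learn Poisson binomial distributions, which rests on the cover of Daskalakis and Papadimitriou [DP15]. A sum of independent Bernoulli variables is either *sparse*, so that few summands matter, or *heavy*, so that its mean and variance nearly determine it. Hence a short list of candidates contains a good one, and testing the candidates finds it.

A sum of arbitrary independent variables need not be of either kind. We show that it is sparse above a suitable scale $\tau$ and heavy below it. The scale depends on the set of summands and can be guessed.

Above $\tau$ only $\mathrm{poly}(1/\epsilon)$ jumps are expected. A few items are likely to jump, and we guess those. The jumps of the others are nearly compound Poisson. We record their intensity between its own quantiles, in place of a fixed grid, so the rounding error is paid in probability and not in capacity. Below $\tau$ the sum is spread out enough that only the mean and covariance of the fluctuations matter.

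Apart from its location, the sum is therefore described by a short vector that is additive over items. A linear program finds another set with nearly the same vector and a location that is no larger.

Several ingredients are borrowed. Splitting summands into small fluctuations and rare jumps, combined with a concentration-function bound, comes from the uniform limit theorems of Kolmogorov [Kol56] and Le Cam [LeC65]. Additive signatures for compound Poisson approximation, on a fixed grid, are due to Li and Yuan [LY13]. Guessing large items and rounding a vertex of a linear program follows Frieze and Clarke [FC84].

### 1.4 Preliminaries.

**Notation.** The constants in $O(\cdot)$, and the degrees in $\mathrm{poly}(\cdot)$, may depend on $m$. We assume that $1/\epsilon$ is an integer and at least 10. For any quantity $a_i$ attached to items, $a(S)=\sum_{i\in S}a_i$. If $S$ is a multiset, $X_S$ uses independent copies of repeated items. We write $\circ$ for the coordinatewise product and $\|\cdot\|_1$ for the sum of absolute entries.

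**Kolmogorov distance.** For random vectors $A,A'$, let $d_K(A,A')=\sup_t|\Pr[A\le t]-\Pr[A'\le t]|$. We use two standard facts.

- **(K1)** Adding the same independent vector to $A$ and $A'$ does not increase $d_K$.
- **(K2)** Let $A,A'$ be real, with $\Pr[A'\le t]\ge\Pr[A\le t]-\eta$ for all $t$. If $g$ is nonincreasing with values in $[0,G]$, then $\mathbf E\,g(A')\ge\mathbf E\,g(A)-\eta G$.

**Compound Poisson laws.** For a finite measure $\mu$ of total mass $\Lambda$, let $CP(\mu)$ be the sum of $\mathrm{Poisson}(\Lambda)$ many independent draws from $\mu/\Lambda$. Independent sums of such variables correspond to sums of the measures. Adding mass at the origin does not change the law.

**Anti-concentration.** We use Esseen's form of the Kolmogorov–Rogozin inequality.

**Lemma 1 ([Ess68]; see [Pet95, Chapter 2]).** *There is an absolute constant $C$ with the following property. Let $W_1,\dots,W_n$ be independent real variables, each with median 0, and let $0<\tau\le\delta$. Then for every $x$,*
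$$\Pr\Big[x\le\sum_iW_i\le x+\delta\Big]\le C\,\frac{\delta}{\tau}\Big(\sum_i\mathbf E\min\{W_i^2/\tau^2,1\}\Big)^{-1/2}.$$

The inequality is usually stated with $W_i-W_i'$ on the right, where $W_i'$ is an independent copy. Our form follows from $\Pr[|W_i-W_i'|\ge s]\ge\frac12\Pr[|W_i|\ge s]$.

**Matching two moments.** We also need the following form of Lindeberg's argument.

**Lemma 2.** *Let $g:\mathbb R^m\to[0,1]$ be $C^3$, with its partial derivatives of orders two and three bounded by $b_2$ and $b_3$. Let $G$ and $G'$ each be a sum of independent mean-zero vectors in $[-2,2]^m$, and let $\Sigma,\Sigma'$ be their covariance matrices. Then*
$$|\mathbf E\,g(G)-\mathbf E\,g(G')|=O\big(b_3(\operatorname{tr}\Sigma+\operatorname{tr}\Sigma')+b_2\|\Sigma-\Sigma'\|_1\big).$$

*Proof.* Replace the summands one at a time by mean-zero Gaussians with the same covariance. By Taylor's theorem, replacing a summand $U$ costs $O(b_3\mathbf E\|U\|^3)=O(b_3\mathbf E\|U\|^2)$. This leaves two Gaussians $Z,Z'$, which we take to be independent. The derivative in $s$ of $\mathbf E\,g(\sqrt s\,Z+\sqrt{1-s}\,Z')$ is $\frac12\sum_{j,l}(\Sigma-\Sigma')_{jl}\,\mathbf E\,\partial_j\partial_lg$. Its absolute value is at most $b_2\|\Sigma-\Sigma'\|_1$. ∎

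## 2 Packing a knapsack without extra capacity

This section proves Theorem 1. We first state the structural result on which the algorithm rests.

**A cover for subset sums.** Put $K=\epsilon^{-8}$. Let $Y_{ij}$ be the $j$-th coordinate of $X_i$ minus a fixed rational median of that coordinate. Define
$$D_{ij}(t)=\mathbf E\min\{Y_{ij}^2/t^2,1\}\quad(t>0),\qquad D_{ij}(0)=\Pr[Y_{ij}\ne0].$$

A *template* specifies, for each resource $j$, a scale $\tau_j\ge0$ and a finite set of *cut points*. The cut points split $\mathbb R$ into pieces, namely the points themselves and the remaining open intervals. A *cell* is a product of $m$ pieces, one per resource.

Given a template, the *weight* of item $i$ is $w_i=\sum_jD_{ij}(\tau_j)$. The item is *light* if $w_i\le\epsilon/K$. For a light item, let $E_i$ be the event that $|Y_{ij}|\le\tau_j$ for all $j$, and let $q_i=1-\Pr[E_i]$. Note that $q_i\le w_i$. We define four more objects for each light item.

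- The *center* is $c_i=\mathbf E[X_i\mid E_i]$. It is nonnegative.
- The *fluctuation* $U_i$ is a random vector such that $\tau\circ U_i$ has the law of $X_i-c_i$ given $E_i$. We set $U_{ij}=0$ when $\tau_j=0$. It has mean zero and lies in $[-2,2]^m$.
- The *jump measure* is $\mu_i(A)=\Pr[X_i-c_i\in A\text{ and }E_i\text{ fails}]$. Its total mass is $q_i$.
- The *signature* $a_i$ lists the entries of the covariance matrix of $U_i$, followed by the $\mu_i$-mass of every cell.

For $\tau_j>0$ we have $\mathbf E\,U_{ij}^2\le\mathbf E[Y_{ij}^2/\tau_j^2\mid E_i]\le D_{ij}(\tau_j)/(1-q_i)$. Hence
$$\mathbf E\|U_i\|^2\le2w_i\qquad\text{and}\qquad\|a_i\|_1\le m\,\mathbf E\|U_i\|^2+q_i\le3m\,w_i.\tag{1}$$

**Theorem 4 (Cover for subset sums).** *In time $N^{\mathrm{poly}(1/\epsilon)}$ one can list a family of templates, whose signatures have at most $d=\mathrm{poly}(1/\epsilon)$ coordinates, such that every $S\subseteq[n]$ has a template in the family with the following properties.*

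*(i) $w(S)\le4mK$.*

*(ii) Let $T\subseteq S$ consist of light items, and let $H=S\setminus T$. Let $T'$ be a multiset of light items outside $H$ with $\|a(T')-a(T)\|_1\le\epsilon$. Then*
$$d_K\big(X_H+X_T-c(T),\ X_H+X_{T'}-c(T')\big)=O(\epsilon).$$

By (i), only $\mathrm{poly}(1/\epsilon)$ items of $S$ are not light. Thus the $2^n$ subset sums have an $O(\epsilon)$-cover of size $N^{\mathrm{poly}(1/\epsilon)}$ up to translation. The translation is unavoidable, as deterministic sizes show.

**The algorithm.** Sections 2.1–2.3 prove Theorem 4. Section 2.4 turns it into a list of candidates, which is used as follows.

> **Pack**$(\epsilon)$
>
> 1. Build the list of Lemma 5 with $k=1$ and accuracy $\epsilon/3$.
> 2. Compute the overflow probability of each listed set to within $\epsilon/3$, using Lemma 7 in the appendix.
> 3. Among the sets whose computed value is at most $\alpha+2\epsilon/3$, return the most profitable.

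### 2.1 Choosing the template.

Fix $S$ and a resource $j$, and put $D(t)=\sum_{i\in S}D_{ij}(t)$.

If $D(0)\le4K$, we call the resource *sparse* and set $\tau_j=0$. Otherwise we call it *heavy* and let $\tau_j$ be the largest integer power of two with $D(\tau_j)\ge K$. To see that this exists, let $y_{\min}$ and $y_{\max}$ be the extreme nonzero values taken by any $|Y_{ij}|$. Then $D(t)=D(0)$ for $t\le y_{\min}$, and $D(t)<K$ for $t>\sqrt n\,y_{\max}$. These bounds also leave only $O(N)$ possible values for $\tau_j$.

For a heavy resource, $D(\tau_j)\le4D(2\tau_j)<4K$. So $D(\tau_j)\le4K$ in both cases, which proves (i).

Put $\delta=\epsilon^{-3}\tau$. For a heavy resource, $\delta_j/\tau_j=\epsilon\sqrt K$, so Lemma 1 shows that the $j$-th coordinate of $X_S$ lies in any given interval of length $\delta_j$ with probability $O(\epsilon)$. For a sparse resource, $\delta_j=0$. A union bound gives
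$$\Pr[X_S\le t+\delta]\le\Pr[X_S\le t]+O(\epsilon)\qquad\text{for all }t.\tag{2}$$

It remains to choose the cut points. Let $\mu$ be the sum of the jump measures of the light items in $S$. Its mass is at most $4mK$. For each $j$, scan the atoms of the $j$-th marginal of $\mu$ from left to right. Place a cut at the current atom whenever the mass since the last cut, including that atom, exceeds $\epsilon$. This uses at most $4mK/\epsilon$ cuts, and it ensures that
$$\text{every open piece has marginal }\mu\text{-mass at most }\epsilon.\tag{3}$$

Once $\tau$ is fixed, there are at most $N$ possible positions for a cut in each coordinate. We take the family to consist of all choices of scales and of at most $4mK/\epsilon$ such cuts per resource. It has size $N^{O(\epsilon^{-9})}$, and $d=O(\epsilon^{-9m})$. All weights, centers and signatures are rational and efficiently computable.

### 2.2 The sparse part: jumps above the scale.

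Fix $T,T',H$ as in (ii). For $R\in\{T,T'\}$, write $\mu_R=\sum_{i\in R}\mu_i$. The sums $\sum_{i\in R}q_i$ and $\sum_{i\in R}\mathbf E\|U_i\|^2$ are sums of coordinates of $a(R)$. By (i), (1) and the closeness of the signatures,
$$\sum_{i\in R}q_i=O(K)\qquad\text{and}\qquad\sum_{i\in R}\mathbf E\|U_i\|^2=O(K).\tag{4}$$

Let $\xi_i$ be Bernoulli with mean $q_i$, and let $J_i$ have law $\mu_i/q_i$ (take $J_i=0$ if $q_i=0$). Take all the $\xi_i,J_i,U_i$ independent of each other and of $X_H$. Then $X_i-c_i$ has the law of $(1-\xi_i)\,\tau\circ U_i+\xi_iJ_i$. So $X_R-c(R)$ has the law of
$$P_R+\tau\circ(G_R-\Delta_R),\qquad\text{where}\quad P_R=\sum_{i\in R}\xi_iJ_i,\quad G_R=\sum_{i\in R}U_i,\quad\Delta_R=\sum_{i\in R}\xi_iU_i.\tag{5}$$

**Lemma 3.** $d_K(P_T,P_{T'})=O(\epsilon)$.

*Proof.* A Bernoulli and a Poisson variable with mean $q_i$ are within $q_i^2$ in total variation. So $P_R$ is within total variation distance $\sum_{i\in R}q_i^2\le(\epsilon/K)\cdot O(K)=O(\epsilon)$ of $CP(\mu_R)$. It remains to compare the two compound Poisson laws.

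Fix an orthant $Q=\{x:x\le t\}$. Let $Q^-$ be the union of the cells contained in $Q$, and let $Q^+$ be the union of the cells that meet $Q$. A cell in $Q^+\setminus Q^-$ has, for some $j$, an open $j$-th piece that contains $t_j$. Since $\mu_T\le\mu$, property (3) gives $\mu_T(Q^+\setminus Q^-)\le m\epsilon$. The measures $\mu_T$ and $\mu_{T'}$ differ by at most $\epsilon$ on any union of cells. Therefore $|\mu_T(Q)-\mu_{T'}(Q)|\le(m+1)\epsilon$.

Their total masses also differ by at most $\epsilon$. Add mass at the origin to the smaller measure, so that both have mass $\Lambda$. If $\Lambda=0$ we are done. Otherwise the normalized measures are at Kolmogorov distance at most $(m+2)\epsilon/\Lambda$. By (K1), their $\ell$-fold convolutions are at distance at most $\ell(m+2)\epsilon/\Lambda$. Averaging over $\ell\sim\mathrm{Poisson}(\Lambda)$ gives $(m+2)\epsilon$. ∎

### 2.3 The heavy part: fluctuations below the scale.

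Fix a nonincreasing $C^3$ function $\psi$ that equals 1 on $(-\infty,0]$ and 0 on $[1,\infty)$. For $t\in\mathbb R^m$, define
$$\varphi_t(x)=\prod_{j\text{ heavy}}\psi\Big(\frac{x_j-t_j}{\delta_j}\Big)\prod_{j\text{ sparse}}\mathbf 1[x_j\le t_j].$$
This function has three properties.

- **(P1)** $\mathbf 1[x\le t]\le\varphi_t(x)\le\mathbf 1[x\le t+\delta]$.
- **(P2)** It is an average of indicators $\mathbf 1[x\le t']$, because $-\psi'$ is a probability density.
- **(P3)** For every $y$, the map $u\mapsto\varphi_t(y+\tau\circ u)$ is $C^3$, and its partial derivatives of order $\ell\le3$ are $O(\epsilon^{3\ell})$. The sparse factors do not depend on $u$.

Let $A=X_H+X_T-c(T)$ and $A'=X_H+X_{T'}-c(T')$.

**Lemma 4.** *For every $t$, $\ |\mathbf E\,\varphi_t(A)-\mathbf E\,\varphi_t(A')|=O(\epsilon)$.*

*Proof.* We use the representation (5), taking the variables for $T$ and $T'$ independent of each other.

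First we remove $\Delta_T$ and $\Delta_{T'}$. The terms $\xi_iU_i$ are independent and have mean zero. By (4),
$$\mathbf E\|\Delta_R\|^2=\sum_{i\in R}q_i\,\mathbf E\|U_i\|^2\le(\epsilon/K)\cdot O(K)=O(\epsilon).$$
By (P3) with $\ell=1$, removing $\Delta_R$ changes the expectation by $O(\epsilon^3)$. We are left to compare
$$\mathbf E\,\varphi_t(X_H+P_T+\tau\circ G_T)\qquad\text{and}\qquad\mathbf E\,\varphi_t(X_H+P_{T'}+\tau\circ G_{T'}).$$
In each expression the three summands are independent.

Next we condition on $X_H+P_T$ and replace $G_T$ by $G_{T'}$. Their covariance matrices are part of the signatures, so they differ by at most $\epsilon$ in $\|\cdot\|_1$. By Lemma 2, (P3) and (4), the cost is $O(\epsilon^9K+\epsilon^7)=O(\epsilon)$.

Finally we condition on $X_H+\tau\circ G_{T'}$ and replace $P_T$ by $P_{T'}$. By (P2) and Lemma 3, the cost is $O(\epsilon)$. ∎

*Proof of Theorem 4.* Only (ii) remains. The vector $A$ is a translate of $X_S$, so it satisfies (2). By (P1) and Lemma 4,
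$$\Pr[A'\le t]\le\mathbf E\,\varphi_t(A)+O(\epsilon)\le\Pr[A\le t+\delta]+O(\epsilon)\le\Pr[A\le t]+O(\epsilon).$$
In the other direction,
$$\Pr[A'\le t]\ge\mathbf E\,\varphi_{t-\delta}(A)-O(\epsilon)\ge\Pr[A\le t-\delta]-O(\epsilon)\ge\Pr[A\le t]-O(\epsilon).\qquad∎$$

We will always apply the theorem with $c(T')\le c(T)$. It then gives
$$\Pr[X_H+X_{T'}\le t]\ge\Pr[X_S\le t]-O(\epsilon)\qquad\text{for all }t.\tag{6}$$

### 2.4 Building the candidates.

Section 3.2 needs several sets at once, so we work in that generality. Given a graph $\Gamma$ on $\{1,\dots,k\}$, call a tuple $(S_1,\dots,S_k)$ of sets of items *$\Gamma$-disjoint* if adjacent indices have disjoint sets.

**Lemma 5.** *In time $N^{\mathrm{poly}(k/\epsilon)}$ one can build a list of $\Gamma$-disjoint tuples with the following property. For every $\Gamma$-disjoint tuple $(S_b)$, the list contains a tuple $(S_b')$ such that, for all $b$:*

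*(a) $v(S'_b)\ge(1-\epsilon)v(S_b)$;*

*(b) $\Pr[X_{S'_b}\le t]\ge\Pr[X_{S_b}\le t]-\epsilon$ for all $t$;*

*(c) $S'_b=S_b$ if $|S_b|\le1$.*

*Proof.* It suffices to prove (a) and (b) with $O(\epsilon)$ in place of $\epsilon$. Pad all signatures to length $d$, and set
$$M=k(2d+m+1),\qquad\gamma=\frac{\epsilon}{12mMK},\qquad\eta=\frac{\epsilon}{48m^2K}.$$
The algorithm tries all values of the guesses below, and keeps each resulting tuple that is $\Gamma$-disjoint. We analyze the correct guesses for a given tuple $(S_b)$.

*Guesses.* For each $b$, guess the template that Theorem 4 provides for $S_b$. Write $w_i^b,c_i^b,a_i^b$ for the associated quantities.

Let $H$ contain, for each $b$, the items of $S_b$ with $w_i^b>\gamma$ and the $M/\epsilon$ most profitable items of $S_b$ (all of them, if there are fewer). By Theorem 4(i), $|H|=\mathrm{poly}(k/\epsilon)$. Guess $H$ and all the sets $S_b\cap H$. Put $T_b=S_b\setminus H$.

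Guess whether $T_b$ is empty. If it is, no item is *eligible* for $b$. If it is not, guess $\pi_b=\max_{i\in T_b}v_i$, and note that $M\pi_b\le\epsilon\,v(S_b)$. In this case an item $i\notin H$ is eligible for $b$ if $w_i^b\le\gamma$ and $v_i\le\pi_b$. Eligible items are light, and every item of $T_b$ is eligible.

Finally, guess $\hat a_b,\hat c_b,\hat v_b$ such that
$$\|\hat a_b-(1-\eta)a^b(T_b)\|_\infty\le\frac{\epsilon}{4d},\qquad(1-\eta)c^b(T_b)\le\hat c_b\le c^b(T_b),$$
$$(1-\eta)^2v(T_b)\le\hat v_b\le(1-\eta)v(T_b).$$
The coordinates of $\hat a_b$ can be taken to be multiples of $\epsilon/(4d)$ of magnitude $O(K)$. The number $\hat v_b$ and the coordinates of $\hat c_b$ can be taken to be zero or integer powers of $1-\eta$, with $\mathrm{poly}(N)/\eta$ choices each. The total number of guesses is $N^{\mathrm{poly}(k/\epsilon)}$.

*The linear program.* Introduce a variable $x_{i,I}\ge0$ for every $i\notin H$ and every independent set $I$ of $\Gamma$ such that $i$ is eligible for all $b\in I$. The empty set is allowed. Require $\sum_Ix_{i,I}=1$ for each $i$. Put $y_{ib}=\sum_{I\ni b}x_{i,I}$, and require for each $b$ that
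$$\Big\|\sum_iy_{ib}a_i^b-\hat a_b\Big\|_\infty\le\frac{\epsilon}{4d},\qquad\sum_iy_{ib}c_i^b\le\hat c_b,\qquad\sum_iy_{ib}v_i\ge\hat v_b.\tag{7}$$
The program is feasible: for each $i$, put mass $1-\eta$ on $\{b:i\in T_b\}$ and mass $\eta$ on the empty set.

*Rounding.* Compute a vertex of the feasible region. There are $M$ inequalities in (7), so the vertex has at most $n-|H|+M$ positive variables. Hence at most $M$ items have more than one positive variable. Discard these items. Let $T_b'$ be the set of remaining items with $y_{ib}=1$, and put $S_b'=(S_b\cap H)\cup T_b'$.

The new tuple is $\Gamma$-disjoint and satisfies (c). If $T_b$ is empty then $S_b'=S_b$. Otherwise $v(T_b')\ge\hat v_b-M\pi_b$, which gives $v(S_b')\ge(1-2\eta-\epsilon)v(S_b)$. This proves (a).

Centers are nonnegative, so $c^b(T_b')\le\hat c_b\le c^b(T_b)$. The difference between the signatures has four sources: the discarded items, the slack in (7), the error in $\hat a_b$, and the factor $1-\eta$. By (1) and Theorem 4(i),
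$$\|a^b(T_b')-a^b(T_b)\|_1\le3m\gamma M+\frac\epsilon4+\frac\epsilon4+12m^2K\eta\le\epsilon.$$
Now (b) follows from (6). ∎

### 2.5 Proof of Theorem 1.

Let $S^*$ be an optimal set. By Lemma 5, the list built by **Pack** contains a set with profit at least $(1-\epsilon/3)\mathrm{OPT}$ and overflow probability at most $\alpha+\epsilon/3$. This set passes the test in Step 3, so the output has at least as much profit. Every set that passes the test has overflow probability at most $\alpha+\epsilon$. Lemmas 5 and 7 give the running time. ∎

## 3 Deadlines and policies

We now prove Theorem 2. Throughout this section $m=1$.

### 3.1 Arriving on time.

The items are the $n$ edges of the graph. Let $S$ be an optimal path. Guess its template and the set $H$ of its edges that are not light. By Theorem 4(i), $|H|\le4K^2/\epsilon$. Put $T=S\setminus H$. Round each coordinate of each light edge's signature down to a multiple of $\epsilon/(nd)$.

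Consider walks from the source that have at most $n$ edges, use each edge of $H$ at most once, and otherwise use only light edges. The *state* of such a walk consists of its endpoint, its number of edges, the subset of $H$ it has used, and the sum of its rounded signatures. There are $N^{\mathrm{poly}(1/\epsilon)}$ states. Dynamic programming finds, for each reachable state, a walk that minimizes the sum of the centers of its light edges.

Take the walk found for the state of $S$, and let $T'$ be its multiset of light edges. Then $c(T')\le c(T)$. The rounded signatures of $T$ and $T'$ have the same sum, so $\|a(T')-a(T)\|_1\le\epsilon$. By (6),
$$\Pr[X_H+X_{T'}\le B]\ge\Pr[X_S\le B]-O(\epsilon).$$

Delete cycles from the walk to obtain a simple path. Lengths are nonnegative and the path uses each edge at most once, so its length is stochastically at most $X_H+X_{T'}$.

The algorithm collects these paths over all guesses and all states that end at the destination. It evaluates them with Lemma 7 and returns the best. Rescaling $\epsilon$ proves part 1. ∎

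### 3.2 Policies with a fixed number of rounds.

Let $F_j(c,R)$ be the optimal expected profit with $j$ rounds, capacity $c$ and available items $R$, with $F_0=0$. It is nondecreasing in $j$ and $R$, and is a nondecreasing right-continuous step function of $c$. Put $\Phi=F_r(B,[n])$. We may assume $\Phi>0$.

A *plan* is a rooted tree in which each node holds a sequence of sets of items, called *blocks*. Blocks on a common root-to-leaf path must be disjoint. To execute a plan, we insert the blocks of the current node in order and then move to a child, chosen according to the remaining capacity. A plan with $r$ levels thus gives an $r$-round policy.

The *block value* of a plan is its expected profit when children are chosen optimally and a block is paid only if all of it fits. It is nondecreasing in the capacity. For a plan with at most $r$ levels, the block value from any point onward is at most $\Phi$ at every capacity $c\le B$. The next lemma is in the spirit of the block-adaptive policies of [BGK11, LY13].

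**Lemma 6.** *For all $1\le j\le r$, $c\le B$ and $R$, there is a plan on $R$ with at most $j$ levels whose block value at capacity $c$ is at least $F_j(c,R)-3j\epsilon\Phi$. Each node has at most $1/\epsilon$ children and $O(1/\epsilon^2)$ blocks. Each block is a single item or has profit at most $\epsilon\Phi$.*

*Proof.* We use induction on $j$. Consider the first list of an optimal policy. If some prefix of it fits with probability at most $\epsilon$, stop the policy after the shortest such prefix. What is dropped is a $j$-round policy that is reached with probability at most $\epsilon$, so the loss is at most $\epsilon\Phi$.

Now every item on the list, except possibly the last, earns its profit with probability greater than $\epsilon$. These items therefore have total profit at most $\Phi/\epsilon$. Split them greedily into $O(1/\epsilon^2)$ consecutive blocks of the required kind, and make the last item a block of its own. Paying by blocks affects only the block in which the overflow occurs, so it costs at most $\epsilon\Phi$.

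If the policy was stopped, or if $j=1$, we are done. Otherwise let $R'$ be the set of unused items. For each integer $\ell\ge1$ with $\ell\epsilon\Phi\le F_{j-1}(c,R')$, let $c_\ell$ be the least capacity at which $F_{j-1}(\cdot,R')\ge\ell\epsilon\Phi$. Attach as a child the plan that induction provides for $(j-1,c_\ell,R')$. By monotonicity, at any remaining capacity $c'\le c$ the best continuation has block value at least $F_{j-1}(c',R')-\epsilon\Phi-3(j-1)\epsilon\Phi$. Adding the losses proves the lemma. ∎

*Proof of Theorem 2, part 2.* The plan of Lemma 6 for $(r,B,[n])$ has $k=(1/\epsilon)^{O(r)}$ blocks. Guess its shape. Let $\Gamma$ join two blocks when they lie on a common root-to-leaf path, and apply Lemma 5 with accuracy $\eta=\epsilon/k$. Every listed tuple gives a plan of the same shape.

Consider the tuple $(S_b')$ that Lemma 5 provides for the plan $(S_b)$. Let $f_b(c)$ be the block value of the original plan from block $b$ onward, and let $f_b^+(c)$ be its block value after $b$. Then
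$$f_b(c)=\mathbf E\,g(X_{S_b}),\qquad\text{where}\quad g(x)=\big(v(S_b)+f_b^+(c-x)\big)\mathbf 1[x\le c].$$
Blocks with a single item are unchanged. For any other block, $g$ is nonincreasing on $[0,\infty)$ with values in $[0,2\Phi]$. By (K2), replacing $X_{S_b}$ with $X_{S_b'}$ lowers $\mathbf E\,g$ by at most $2\eta\Phi$. Also, every block keeps a $1-\eta$ fraction of its profit. Induction from the leaves shows that the new plan has block value at least
$$(1-\eta)(1-3r\epsilon)\Phi-2k\eta\Phi=(1-O(r\epsilon))\Phi.$$

It remains to evaluate the listed plans and decide which child to move to. We do this by rounding monotone value functions, as in [HKLOS14]. Put $\Phi_0=\max_iv_i\Pr[X_i\le B]$, so that $\Phi_0\le\Phi\le n\Phi_0$. Order each block arbitrarily. Working backward through the plan one item at a time, compute on $[0,B]$ the function
$$f(c)=\mathbf E\big[(v_i+f^+(c-X_i))\,\mathbf 1[X_i\le c]\big],$$
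and round it down to a multiple of $\epsilon\Phi_0/n$. Here $f^+$ is the function already computed for the next position. At the end of a node it is the maximum over the children, and at the end of a leaf it is zero.

Each rounded function is nondecreasing with $O(n^2/\epsilon)$ steps, and its breakpoints are sums of input values. So the computation takes polynomial time. A root-to-leaf path has at most $n$ items, so the computed value at the root is at least the block value minus $\epsilon\Phi_0$. The policy that always moves to the child with the largest computed value earns at least the computed value at the root. Return this policy for the best listed plan, and rescale $\epsilon$. ∎

## 4 Lower bounds

We prove the three parts of Theorem 3 in order. The first two rest on one construction, in which overflow essentially requires two rare events that together identify an edge of a graph.

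*Proof of part 1.* Take a graph with $n$ vertices and $E\ge1$ edges, written as $(u_\ell,u'_\ell)$ for $\ell=1,\dots,E$. Put
$$\eta=\frac1{2^{n+1}E^2},\qquad x_\ell=(n+1)^\ell,\qquad B=(n+1)^{E+1},\qquad\alpha=E^2\eta^{2E+2}.$$
Each vertex is an item of profit 1. For each $\ell$, item $u_\ell$ takes the *small* value $x_\ell$ with probability $\eta^\ell$. Item $u'_\ell$ takes the *large* value $B-x_\ell+1$ with probability $\eta^{2E+1-\ell}$. With the remaining probability an item has size 0. The instance has polynomial length.

Suppose $S$ contains both ends of edge $\ell$. The two values of index $\ell$ sum to $B+1$, so $S$ overflows with probability at least $\eta^{2E+1}=2^{n+1}\alpha$.

Suppose instead that $S$ is independent. Small values alone cannot overflow. Neither can one large value of index $\ell$ together with small values of lower index. The two values of the same index cannot both occur in $S$. So an overflow requires two large values, or a large value of index $\ell$ and a small value of index greater than $\ell$. There are at most $E^2$ such pairs, and each occurs with probability at most $\eta^{2E+2}$. Thus $S$ overflows with probability at most $\alpha$.

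Hence the sets with overflow probability at most $\alpha$ are exactly the independent sets, and so are the sets with overflow probability at most $2^n\alpha$. Maximum independent set is NP-hard to approximate within $n^{1-\kappa}$ [Zuc07]. ∎

*Proof of part 2.* Write $\alpha_0$ for the fixed bound. Apply the construction above to a cubic graph, large enough that $\alpha\le\alpha_0$. Each size takes at most four values. Add an item 0 of profit $n$. Its size is $B+1$ with probability $\beta$ and 0 otherwise, where $(1-\beta)(1-\alpha)=1-\alpha_0$.

A set containing item 0 has overflow probability at most $\alpha_0$ exactly when its other items form an independent set. A set without item 0 has profit at most $n$. So $\mathrm{OPT}=n+\iota$, where $\iota\ge n/4$ is the independence number.

For $\epsilon<1/5$, a feasible set of profit at least $(1-\epsilon)\mathrm{OPT}$ must contain item 0. It therefore yields an independent set of size at least $\iota-\epsilon(n+\iota)\ge(1-5\epsilon)\iota$. Maximum independent set in cubic graphs is APX-hard [AK00]. ∎

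For part 3 we enforce an equation by two opposite inequalities, as Kulik and Shachnai [KS10] do for two-dimensional knapsack.

*Proof of part 3.* Given positive integers $s_1,\dots,s_n,t$ and a parameter $k$, it is W[1]-hard to decide whether exactly $k$ of the $s_i$ sum to $t$ [DF95]. Put
$$L=2\Big(t+\sum_is_i\Big),\qquad A=(k+1)L,\qquad B=kA+kL-t.$$
For $i\ge1$, the size $X_i$ is *low*, equal to $A+s_i$, or *high*, equal to $A+L-s_i$. An extra item 0 has size $0$ or $kL-2t$. In every case the two values are equally likely, and all profits are 1.

No $k+1$ items from $\{1,\dots,n\}$ ever fit together. Consider item 0 together with $k$ other items whose numbers $s_i$ sum to $s$.

- If $X_0=0$, the set fits unless all $k$ items are high and $s<t$.
- If $X_0=kL-2t$, the set fits exactly when all $k$ items are low and $s\le t$.

The overflow probability is therefore $\frac12-2^{-k-1}$ if $s=t$, and $\frac12$ otherwise.

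Take $\alpha=\frac12-2^{-k-1}$ and $\epsilon=2^{-k-2}$. On a yes-instance, $\mathrm{OPT}=k+1$. An algorithm with the guarantee of Theorem 1 must then return more than $k$ items with overflow probability below $\frac12$, and such a set is a solution. Running time $f(\epsilon)\,\mathrm{poly}(N)$ would therefore imply FPT = W[1]. ∎

## 5 Conclusion and open problems

Theorems 1 and 3 determine which kinds of approximation scheme exist for stochastic knapsack with a chance constraint and an exact capacity. Two questions remain.

The exponent in Theorem 1 is a large polynomial in $1/\epsilon$, which we have not tried to optimize. Can it be made polylogarithmic, for example by matching more moments as in [DP15]? This matters most when $\alpha$ is small.

Our policies also use only a fixed number of rounds. Whether the best fully adaptive policy can be approximated within $1-\epsilon$ without extra capacity is not settled here.

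## Appendix: Evaluating a candidate

We include a proof of the following routine fact, which makes our algorithms deterministic.

**Lemma 7.** *Given $S$ and $t$, one can compute $\Pr[X_S\le t]$ to within $\epsilon$ in time $\mathrm{poly}(N,1/\epsilon)$.*

*Proof.* Add the items one at a time, keeping an explicit distribution. After each addition, choose for each coordinate at most $1+mn/\epsilon$ of its values as cut points. Include the largest value, and choose the others so that each open piece has probability at most $\epsilon/(mn)$. Round each coordinate up to the next cut point.

For any $t'$, rounding changes the event $\{x\le t'\}$ only if some coordinate $j$ lies in the open piece containing $t'_j$. So each rounding moves the distribution by at most $\epsilon/n$ in Kolmogorov distance. By (K1), the total error is at most $\epsilon$.

After each rounding the support has at most $(1+mn/\epsilon)^m$ points, whose coordinates are sums of input values. The product of the input denominators is a common denominator for all the probabilities. Hence every number has polynomial length. ∎
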